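\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}

\begin{document}
\title{Milnor invariants, the solvable filtration and the crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how deep the first obstruction to sliceness can lie for a knot or link with $c$ crossings. We show that the length of the first non-vanishing Milnor invariant can be exponential in $c$, even for $3$-component Brunnian links. This growth rate is optimal among links having a component that is essential in the complement of an unlink formed by the others. We also construct knots with $O(n)$ crossings and bounded genus that are $(n)$-solvable but not $(n.5)$-solvable.
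\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The $\ov{\mu}$-invariants of J. Milnor \cite{M1,M2} compare the nilpotent quotients of a link group with those of a free group. They are concordance invariants \cite{Cas}, so each of them is an obstruction to sliceness. There are infinitely many, indexed by sequences of arbitrary length. We write $\ell(L)$ for the least length of a non-vanishing Milnor invariant of the link $L$, if there is one.

For knots, a similar part is played by the solvable filtration of T. Cochran, K. Orr and P. Teichner \cite{COT1}. A slice knot is $(n)$-solvable for every $n$, and the obstructions at level $n$ come from solvable groups of derived length about $n$. Definitions are recalled in Sections \ref{sec:milnor} and \ref{sec:solv}.

To use either hierarchy as a test, one needs to know when to stop. This raises the following question. \emph{If a diagram has $c$ crossings, how deep can the first non-vanishing obstruction be?} In particular, is $\ell(L)$ bounded by a polynomial in $c$?

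The classical examples suggest a small bound. For Milnor's links \cite{M2}, the length $\ell$ is linear in the number of crossings, and in none of the examples that we know, including those of \cite{C}, does it grow faster. The size of the Milnor invariants of a \emph{given} length has been compared with thickness and crossing number in \cite{FK,KM}, but we have not found the question of the length treated in the literature. For knots, non-trivial elements at every level of the filtration were first found by Cochran and Teichner \cite{CT}; see also \cite{CK,CHL,Cha}. These constructions use $n$-fold iterated satellites, or curves that follow $n$-fold iterated commutators. The resulting diagrams have exponentially many crossings, so they only reach a level of order $\log c$.

We show that both hierarchies must be followed exponentially further.

\begin{theorem}\label{thm:link}
There is a constant $C$ such that, for every $n\ge 1$, there is a $3$-component Brunnian link $L_n$ with at most $Cn$ crossings and with
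\[ \ell(L_n)=2^{n+2}-1. \]
\end{theorem}

One component of $L_n$ is not null-homotopic in the complement of the other two. For links of this kind we have an upper bound of the same form. Recall that an $m$-component link is a \emph{homology boundary link} if its group maps onto the free group $F_m$. Unlinks and boundary links are examples.

\begin{theorem}\label{thm:upper}
Let $L=L'\cup K$ be an $(m+1)$-component link having a diagram with $c$ crossings. Suppose that there is an epimorphism $\varphi:\pi_1(S^3\setminus L')\to F_m$ with $\varphi(K)\ne 1$. Then $L$ has a non-vanishing Milnor invariant, and $\ell(L)\le 16^c+1$.
\end{theorem}

\begin{corollary}
Consider the Brunnian links with at most $c$ crossings in which some component is not null-homotopic in the complement of the others. The largest value of $\ell$ on these links is $2^{\Theta(c)}$.
\end{corollary}

For knots we prove the following.

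\begin{theorem}\label{thm:knot}
There is a constant $C$ such that, for every $n\ge 2$, there is a knot $K_n$ with at most $Cn$ crossings and of genus at most $4$ that is $(n)$-solvable but not $(n.5)$-solvable.
\end{theorem}

We stress that the matching upper bound is proved only under the hypothesis of Theorem \ref{thm:upper}. We do not obtain an upper bound for arbitrary links, nor any upper bound for knots.

Theorems \ref{thm:link} and \ref{thm:knot} come from one construction. A braid with $O(n)$ crossings computes, through the Hurwitz action, a commutator whose length is exponential in $n$. We modify the diagram at the place where this commutator appears, and then undo the braid. Reversing a computation in this way goes back to Bennett \cite{B}, and Kuperberg and Samperton \cite{KS} use the Hurwitz action on plats to simulate circuits over finite groups. The way in which we close our braids is a variant of the short-circuit closure of \cite{MS}.

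The proof of Theorem \ref{thm:knot} follows the plan of \cite{CT}, but it needs a different injectivity statement. In \cite{CT,CK}, one shows that \emph{some} member of an exponentially large family of curves survives in any given $(n)$-solution. We can only afford a few curves. Lemma \ref{lem:survive} shows that a \emph{single} curve, the one computed by our braid, survives in every $(n)$-solution.

In Section 2 we construct the braids. Sections 3 and 4 collect what we need on Milnor invariants and on the solvable filtration. Theorems \ref{thm:link} and \ref{thm:upper} are proved in Section 5, and Theorem \ref{thm:knot} in Section 6. Section 7 contains examples.

\begin{convention}
We set $[g,h]=ghg^{-1}h^{-1}$. The lower central series of a group $G$ is $G=\gamma_1G\supset\gamma_2G\supset\cdots$, and its derived series is $G=G^{(0)}\supset G^{(1)}\supset\cdots$. The letter $F$ denotes the free group on $x,y$. We write $M_K$ for the zero-framed surgery on a knot $K$.
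\end{convention}

\section{Some elements of braid calculus}\label{sec:braids}

\subsection{A sequence of commutators}
Define elements of $F$ by $p_0=x$, $q_0=y$ and, for $k\ge1$,
\begin{equation}\label{eq:words}
 w_k=[p_{k-1},q_{k-1}],\qquad p_k=[x,w_k],\qquad q_k=[y,w_k].
\end{equation}
Clearly $w_k$, $p_k$ and $q_k$ lie in $F^{(k)}$. Set $d_k=2^{k+1}-1$.

\begin{lemma}\label{lem:depth}
For all $k\ge0$ we have $p_k,q_k\in\gamma_{d_k}F$ and $w_{k+1}\in\gamma_{2d_k}F\setminus\gamma_{2d_k+1}F$.
\end{lemma}
\begin{proof}
The inclusions follow from $d_{k+1}=2d_k+1$. The associated graded of $F$ is the free Lie ring on two generators $X,Y$, in which linearly independent elements never commute. The class of $w_1$ is $[X,Y]\neq0$. Suppose that the class $W$ of $w_k$ is non-zero. It is bihomogeneous of degree at least $2$, so $[X,W]$ and $[Y,W]$ are non-zero. They have different bidegrees, hence their bracket is non-zero. This bracket is the class of $w_{k+1}$.
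\end{proof}

\subsection{The Hurwitz action}
Suppose that part of a tangle diagram is a braid running vertically. At each level, the loops that start at the eye of the reader and go once around a single strand, all in the same sense, give a tuple of elements of the tangle group. The product of consecutive entries is the loop around the corresponding strands. When we pass a crossing, two adjacent entries change by one of the \emph{Hurwitz moves}
\[ (g,h)\mapsto (ghg^{-1},g),\qquad (g,h)\mapsto (h,h^{-1}gh). \]

Call two adjacent entries of the form $(g,g^{-1})$ a \emph{pair}. The next observation is classical in the study of Hurwitz spaces; see the Conway--Parker argument in \cite{FV}.

\begin{lemma}\label{lem:pair}
Suppose that a tuple contains an entry $h$ and, further to the right, a pair $(g,g^{-1})$, with $j$ entries in between. For $\varepsilon=\pm1$, there is a pure braid with $4(j+1)$ crossings that conjugates both entries of the pair by $h^{\varepsilon}$ and changes no other entry.
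\end{lemma}
\begin{proof}
Two Hurwitz moves realize each of the following changes, and likewise their inverses:
\[ (u,g,g^{-1})\mapsto(g,g^{-1},u),\qquad (u,g,g^{-1})\mapsto(ugu^{-1},ug^{-1}u^{-1},u). \]
In the first the pair passes over $u$, and in the second it passes under $u$. Move the pair to the left until it has passed $h$, and then move it back. Let it always pass over, with one exception: it passes under $h$ on the way out if $\varepsilon=1$, and on the way back if $\varepsilon=-1$.
\end{proof}

Let $\tau_n$ be the tuple made of $n+1$ consecutive \emph{blocks}, numbered $0,\dots,n$, each equal to
\[ (x^{-1},\,x,\ \ x^{-1},\,x,\ \ y^{-1},\,y,\ \ y^{-1},\,y). \]

\begin{lemma}\label{lem:braid}
For $n\ge1$, there is a pure braid $B_n$ with at most $1000n$ crossings that takes $\tau_n$ to a tuple in whose last block the product of entries $2$ and $3$ is $p_n$, and the product of entries $6$ and $7$ is $q_n$.
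\end{lemma}
\begin{proof}
For $k=1,\dots,n$ in turn, we conjugate the second and the fourth pair of block $k$ by $w_k$. This block becomes
\[ (x^{-1},\,x,\ \ w_kx^{-1}w_k^{-1},\,w_kxw_k^{-1},\ \ y^{-1},\,y,\ \ w_ky^{-1}w_k^{-1},\,w_kyw_k^{-1}). \]
The product of its entries $2,3$ is $[x,w_k]=p_k$, and that of its entries $6,7$ is $q_k$. Hence $w_{k+1}=[p_k,q_k]$ is a word of length $8$ in the entries of block $k$ and their inverses. Likewise $w_1$ is a word of length $4$ in those of block $0$. So step $k$ consists of at most $16$ applications of Lemma \ref{lem:pair}, each with $j\le 12$, and it uses at most $16\cdot52$ crossings.
\end{proof}

\subsection{A diagram of the trivial string link}\label{sec:diagram}
Draw the trivial $2$-string link as two horizontal strands, with $X$ above $Y$. Its group is $F$, where $x$ and $y$ are the meridians of $X$ and $Y$. Push $4(n+1)$ thin fingers vertically downwards from these strands, so that they end well below $Y$. From left to right, take them from $X,X,Y,Y,X,X,Y,Y,\dots$, and let the fingers of $X$ pass over $Y$.

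The strand $X$ has no undercrossing. The strand $Y$ only passes under the two oppositely oriented sides of a finger of $X$, which does not change its meridian. So the $8(n+1)$ vertical arcs just below $Y$ carry the tuple $\tau_n$. Insert in these arcs the braid $B_n$, followed by $B_n^{-1}$. We obtain a diagram $D_n$ of the \emph{trivial} string link, with at most $2000n+4(n+1)$ crossings.

We call the level between $B_n$ and $B_n^{-1}$ the \emph{middle level}. At this level, let $\alpha_n$ be the round circle enclosing strands $2,3$ of the last block, and let $\beta_n$ be the one enclosing strands $6,7$. By Lemma \ref{lem:braid}, these circles represent $p_n$ and $q_n$. The two strands inside $\alpha_n$ belong to $X$, and those inside $\beta_n$ belong to $Y$.

\section{Milnor invariants}\label{sec:milnor}

\subsection{Definition}
Let $L$ be an $m$-component link with group $\pi$, and choose a meridian and a longitude for each component. Modulo any term $\gamma_q\pi$, the $j$th longitude is a word in the meridians. Replace the $i$th meridian by $1+X_i$, and expand this word as a power series in the non-commuting variables $X_i$. For $k<q$, the coefficient of $X_{i_1}\cdots X_{i_k}$ gives the invariant $\ov{\mu}_L(i_1\cdots i_kj)$, whose \emph{length} is $k+1$. It is a well-defined integer when all shorter invariants vanish \cite{M2}. In particular, all invariants of length at most $q$ vanish if and only if all longitudes lie in $\gamma_q\pi$.

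\subsection{A vanishing criterion}
A link is \emph{$k$-slice} if its components bound disjoint connected oriented surfaces $V_i\subset B^4$ with the following property. Each $V_i$ has a push-off, extending the zero framing of its boundary, whose fundamental group maps into $\gamma_k\pi_1(B^4\setminus\bigcup_i V_i)$.

\begin{theorem}[\cite{L}; see also \cite{IO}]\label{thm:lin}
The Milnor invariants of length at most $2k$ of a $k$-slice link vanish.
\end{theorem}

\begin{lemma}\label{lem:kslice}
Let $U$ be an unlink, and let the knot $Z$ bound a Seifert surface $\Sigma$ disjoint from $U$. If $\pi_1(\Sigma)$ maps into $\gamma_k\pi_1(S^3\setminus U)$, then $U\cup Z$ is $k$-slice.
\end{lemma}
\begin{proof}
Let $S^3\times[0,1]$ be a collar of $S^3=S^3\times\{0\}$ in $B^4$. The link $U$ bounds the disks obtained by capping off $U\times[0,1]$ at level $1$. The knot $Z$ bounds $Z\times[0,\frac12]\cup\Sigma\times\{\frac12\}$. A push-off of this surface is $\partial\Sigma'\times[0,\frac34]\cup\Sigma'\times\{\frac34\}$, where $\Sigma'$ is $\Sigma$ with a thin outer collar added. Its fundamental group is carried by $(S^3\setminus U)\times\{\frac34\}$, which misses all the surfaces, and it maps into the $k$th term of the lower central series of this space.
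\end{proof}

\section{The solvable filtration}\label{sec:solv}

\subsection{Definition}
Let $K$ be a knot. An \emph{$(n)$-solution} for $M_K$ is a compact oriented $4$-manifold $W$ with $\partial W=M_K$ that satisfies two conditions.
\begin{enumerate}
\item The inclusion induces an isomorphism $H_1(M_K)\to H_1(W)$.
\item The group $H_2(W)$ has a basis represented by connected embedded surfaces $A_i,A'_i$ with trivial normal bundles. They are disjoint, except that $A_i$ meets $A'_i$ transversely in one point, and their fundamental groups map into $\pi_1(W)^{(n)}$.
\end{enumerate}
Such a manifold is automatically spin. It is an \emph{$(n.5)$-solution} if, in addition, each $\pi_1(A_i)$ maps into $\pi_1(W)^{(n+1)}$. The knot $K$ is \emph{$(h)$-solvable} if $M_K$ has an $(h)$-solution.

A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. Such a group is right-orderable, and its group ring is an Ore domain \cite{COT1}. The \emph{rational derived series} of a group $\pi$ is defined as follows: $\pi_r^{(0)}=\pi$, and $\pi_r^{(k+1)}$ is the kernel of $\pi_r^{(k)}\to H_1(\pi_r^{(k)};\Q)$. We have $\pi^{(k)}\subset\pi_r^{(k)}$, and each $\pi/\pi_r^{(k)}$ is PTFA \cite{H}.

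Let $W$ be a solution, and let $\pi=\pi_1(W)$. Set
\[ \Gamma_k=\pi/\pi_r^{(k+1)},\qquad G_k=\pi_r^{(1)}/\pi_r^{(k+1)}. \]
Then $\Gamma_k=G_k\rtimes\langle t\rangle$, where $t$ is a meridian, and $G_0$ is trivial. Let $\K_k$ be the skew field of fractions of $\Z G_k$. The skew Laurent polynomial ring $\cR_k=\K_k[t^{\pm1}]$ is a principal ideal domain, and it is an Ore localization of $\Z\Gamma_k$.

For a $\Gamma_k$-cover of $M_K$ and chains of complementary dimensions in it, write $\langle C,v\rangle=\sum_{g\in\Gamma_k}(C\cdot gv)\,g$. If $u,v$ are $1$-cycles in general position, there are a non-zero $r\in\Z\Gamma_k$ and a $2$-chain $C$ with $\partial C=ru$. The \emph{Blanchfield form} of $H_1(M_K;\cR_k)$ takes on $(u,v)$ the value $r^{-1}\langle C,v\rangle$ modulo $\cR_k$.

\subsection{Some known results}
We write $\rho(M,\phi)$ for the von Neumann $\rho$-invariant of a closed $3$-manifold $M$ and a homomorphism $\phi$ defined on $\pi_1(M)$. If $M=M_J$ and $\phi$ has infinite cyclic image, it equals the integral $\rho_0(J)$ of the Levine--Tristram signature function of $J$ \cite{COT2}.

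Let $R$ be a knot, and let $\eta$ be an unknot in its complement that has linking number zero with $R$. The \emph{infection} $R(\eta;J)$ is obtained by tying the knot $J$, with zero framing, in the strands of $R$ that pass through $\eta$. Equivalently, a neighbourhood of $\eta$ is replaced by the exterior of $J$.

We shall use the following facts.
\begin{itemize}
\item[(a)] If $W$ is an $(n.5)$-solution for $M_K$ and $\phi:\pi_1(W)\to\Gamma$ is a homomorphism to a PTFA group with $\Gamma^{(n+1)}=1$, then $\rho(M_K,\phi)=0$ \cite[Thm. 4.2]{COT1}.
\item[(b)] If $W$ is an $(n)$-solution for $M_K$ and $k\le n-1$, then the Blanchfield form vanishes on the kernel of $H_1(M_K;\cR_k)\to H_1(W;\cR_k)$ \cite[Thm. 4.4]{COT1}.
\item[(c)] If $J$ has Arf invariant zero, then $M_J$ has a $(0)$-solution with infinite cyclic fundamental group. If moreover $R$ is slice and $\eta\in\pi_1(S^3\setminus R)^{(n)}$, then $R(\eta;J)$ is $(n)$-solvable \cite[Prop. 3.1 and its proof]{COT2}.
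\item[(d)] For each $M$ there is a constant $C_M$ with $|\rho(M,\phi)|\le C_M$ for all $\phi$ \cite{CG}; see also \cite{Cha}.
\item[(e)] For $K=R(\eta;J)$, there is a $4$-manifold $E$ with boundary $M_R\sqcup M_J\sqcup-M_K$, in which the meridian of $J$ is homotopic to $\eta$. The maps $H_1(M_R)\to H_1(E)$, $H_1(M_K)\to H_1(E)$ and $H_2(M_K)\oplus H_2(M_J)\to H_2(E)$ are isomorphisms. For every homomorphism $\phi$ from $\pi_1(E)$ to a PTFA group,
\[ \rho(M_K,\phi)=\rho(M_R,\phi)+\rho(M_J,\phi). \]
See \cite[\S2]{CHL}.
\end{itemize}

\subsection{Fibered knots}
Suppose now that $R$ is fibered, so that $M_R$ fibers over the circle with closed fiber $\Sigma$. Let $W$ be an $(n)$-solution for $M_R$. Then $\pi_1(\Sigma)$ maps to $G_k$, and we denote by
\[ \la_k(u,v)=\sum_{g\in G_k}(u\cdot gv)\,g\ \in\Z G_k \]
the equivariant intersection form on $H_1(\Sigma;\Z G_k)$. It satisfies $\la_k(ru,sv)=r\la_k(u,v)\ov{s}$, where the bar is induced by $g\mapsto g^{-1}$. The next lemma is a twisted version of the usual relation between the Blanchfield form and the intersection form of the fiber.

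\begin{lemma}\label{lem:isotropic}
Let $k\le n-1$. If $u,v\in H_1(\Sigma;\Z G_k)$ both vanish in $H_1(W;\cR_k)$, then $\la_k(u,v)=0$.
\end{lemma}
\begin{proof}
The $\Gamma_k$-cover of $M_R$ is $\widetilde\Sigma\times\mathbb{R}$, where $\widetilde\Sigma$ is the $G_k$-cover of $\Sigma$. The group $G_k$ preserves the levels, and $t$ raises them by one. Represent $u$ at level $0$ and $v$ at level $\frac12$, and choose $r\ne0$ and $C$ with $\partial C=ru$. By (b), we have $\langle C,v\rangle=rf$ for some $f\in\cR_k$.

Orient the locally finite chains $C_+=u\times[0,\infty)$ and $C_-=u\times(-\infty,0]$ so that both have boundary $u$. The cycle $C-rC_+$ is bounded below, and it is compact between any two levels. Sweeping it upwards gives a locally finite chain that it bounds. So it has zero intersection number with every translate of $v$, and
\[ rf=\langle C,v\rangle=r\langle C_+,v\rangle \]
in the skew field $\K_k((t))$. Hence $f=\langle C_+,v\rangle$. In the same way, $f=\langle C_-,v\rangle$ in $\K_k((t^{-1}))$. The second series contains only negative powers of $t$, so $f$ has no constant term. The constant term of the first series is $\pm\la_k(u,v)$.
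\end{proof}

\section{Proof of Theorems \ref{thm:link} and \ref{thm:upper}}

\subsection{Proof of Theorem \ref{thm:link}}
Cut open two components of the Borromean rings. This gives a tangle $\mathcal B$ made of two vertical arcs and a circle. The circle bounds a genus one surface that misses the arcs, and whose two core curves are meridians of the arcs. Deleting the circle leaves two trivial arcs, and deleting an arc makes the circle a split unknot.

Take the diagram $D_n$ of Section \ref{sec:diagram}, and close $X$ and $Y$ without adding crossings. We get a diagram of the $2$-component unlink $U$. At the middle level, insert $\mathcal B$ with both of its arcs doubled. The first doubled arc is the pair of strands inside $\alpha_n$, the second is the pair inside $\beta_n$, and the two strands in between pass behind the tangle. Let $Z$ be the new component, and set $L_n=U\cup Z$.

The insertion adds a number of crossings that does not depend on $n$. So $L_n$ has at most $Cn$ crossings, for a suitable $C$. Deleting $Z$ gives $U$. Deleting $X$ or $Y$ removes one doubled arc of $\mathcal B$, so that $Z$ splits off as an unknot. Hence $L_n$ is Brunnian.

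The knot $Z$ bounds a genus one surface disjoint from $U$, whose fundamental group is generated by conjugates $p'$ and $q'$ of $p_n$ and $q_n$. These lie in $\gamma_{d_n}F$. By Lemma \ref{lem:kslice} and Theorem \ref{thm:lin}, all Milnor invariants of $L_n$ of length at most $2d_n$ vanish.

On the other hand, $Z$ represents $[p',q']^{\pm1}$ in $\pi_1(S^3\setminus U)=F$, and $[p',q']$ is congruent to $w_{n+1}$ modulo $\gamma_{2d_n+1}F$. By Lemma \ref{lem:depth}, the longitude of $Z$ is therefore not in $\gamma_{2d_n+1}\pi_1(S^3\setminus L_n)$. Thus $\ell(L_n)=2d_n+1=2^{n+2}-1$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}
Let $\pi'=\pi_1(S^3\setminus L')$. It suffices to show that $K\notin\gamma_{16^c+1}\pi'$, since the longitude of $K$ is then outside the corresponding term for the group of $L$. We do so by bounding the order of vanishing of an algebraic function.

Choose a base point on each component of $L$, away from the crossings. Let $\mu_1,\dots,\mu_m\in\pi'$ be the meridians at the base points of $L'$. Since $\varphi$ is onto and $H_1(\pi')\cong\Z^m$, the elements $\varphi(\mu_i)$ form a basis of $H_1(F_m)$. It follows that the map
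\[ \operatorname{Hom}(F_m,GL_2(\C))\to GL_2(\C)^m,\qquad \theta\mapsto(\theta\varphi(\mu_i))_i \]
has invertible differential at the trivial representation. So it gives holomorphic coordinates near this point.

The group $F_m$ embeds in $GL_2(\C)$, and $\varphi(K)\neq1$. Hence $\theta\mapsto\theta\varphi(K)-I$ does not vanish identically on the connected manifold $\operatorname{Hom}(F_m,GL_2(\C))$, nor on any open subset of it. Restricting to a suitable line in our coordinates, we get matrices $N_1,\dots,N_m$ and a holomorphic family of representations $\theta_s$ of $\pi'$, for $s$ near $0$, such that
\[ \theta_0\ \text{is trivial},\qquad \theta_s(\mu_i)=I+sN_i,\qquad \theta_s(K)\not\equiv I. \]
If $K\in\gamma_q\pi'$, then $\theta_s(K)=I+O(s^q)$. So we must show that a non-zero entry $f(s)$ of $\theta_s(K)-I$ vanishes at $0$ to order at most $16^c$.

Erase $K$ from the diagram, and travel along each component of $L'$ from its base point. Label the first arc of the $i$th component by $I+sN_i$. At each undercrossing, label the next arc by a new unknown $2\times2$ matrix $a'$, and impose the Wirtinger relation
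\[ a'b=ba\qquad\text{or}\qquad ba'=ab. \]
Here $a$ labels the previous arc and $b$ labels the overpassing arc. We impose nothing on returning to the base point.

Next travel along $K$, starting with the matrix $I$. At each crossing where $K$ passes under an arc of $L'$ labelled $b$, introduce a new unknown matrix $e'$ and impose
\[ e'=eb\qquad\text{or}\qquad e'b=e, \]
according to the sign of the crossing, where $e$ is the previous matrix.

Each crossing contributes at most one unknown matrix. So we have $N\le4c$ equations of degree at most $2$ in $s$ and $N$ further scalar unknowns. The representations $\theta_s$ give a curve of solutions, along which the last matrix $e$ equals $\theta_s(K)$, up to the choice of base path for $K$. This curve passes through the point $P$ where $s=0$ and all matrices equal $I$.

At $P$, with $s$ fixed, the equations linearize to $\delta a'-\delta a=0$ and $\delta e'-\delta e\mp\delta b=0$. This system is triangular with invertible diagonal. So near $P$ the equations define exactly our curve, which is smooth and has $s$ as a coordinate. Add the linear equation saying that the chosen entry of the last matrix $e-I$ is zero. Then $P$ is an isolated solution of $N+1$ equations in $N+1$ unknowns, and its multiplicity is the order of vanishing of $f$. By B\'ezout's inequality \cite[\S12.3]{F}, this multiplicity is at most $2^N\le16^c$. \qed

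\section{Proof of Theorem \ref{thm:knot}}

Let $T$ be the $(2,5)$-torus knot, and let $R=T\sharp-T$. This is a fibered slice knot of genus $4$. The closed fiber $\Sigma$ of $M_R$ contains the fiber $\Sigma_T$ of $T$, which has genus $2$ and one boundary component. The monodromy preserves $\Sigma_T$, and it acts on $H=H_1(\Sigma_T;\Z)$ with the irreducible characteristic polynomial $t^4-t^3+t^2-t+1$.

We write $\partial$ for the Fox derivative, which sends a based loop to its lift, viewed as a cellular $1$-chain with twisted coefficients. It satisfies $\partial(gh)=\partial g+g\,\partial h$, so that
\begin{equation}\label{eq:fox}
 \partial[g,h]=(1-ghg^{-1})\,\partial g+(g-[g,h])\,\partial h.
\end{equation}
If $g$ is trivial in the coefficient group, then $\partial g$ is a cycle, and we write $\la(g,g)$ for $\la(\partial g,\partial g)$.

\subsection{The knots $K_n$}
Let $\la_H$ be the equivariant intersection form on $H_1(\Sigma_T;\Z H)$.

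\begin{lemma}\label{lem:ab}
There are $a,b\in\pi_1(\Sigma_T)$, linearly independent in $H$, such that $\la_H([a,b],[a,b])\ne0$.
\end{lemma}
\begin{proof}
Cap off $\Sigma_T$ with a disk, and take coefficients in the fraction field of $\Z H$. The first homology of the closed surface has dimension $2$ by the Euler characteristic, and its intersection form is non-singular. It is a quotient of the first homology of $\Sigma_T$. Hence $\la_H\ne0$.

Suppose that $\la_H(u,u)=0$ for all $u$. Applying this to $u+hv$ gives $\la_H(u,v)h^{-1}+h\la_H(v,u)=0$ for all $h\in H$. Comparing with $h=1$, we get $\la_H(u,v)(h^{-1}-h)=0$, which is a contradiction. Every class in $H_1(\Sigma_T;\Z H)$ is represented by a loop in $\pi_1(\Sigma_T)^{(1)}$. So there is such a loop $g$ with $\la_H(g,g)\ne0$.

Choose $a_0$ and $b$ independent in $H$, and put $a=a_0g^j$. By (\ref{eq:fox}), over $\Z H$,
\[ \partial[a,b]=\partial[a_0,b]+j(1-b)a_0\,\partial g. \]
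So $\la_H([a,b],[a,b])$ is a polynomial of degree $2$ in $j$, with leading coefficient $(1-b)(1-b^{-1})\la_H(g,g)\neq0$. It is non-zero for some $j$.
\end{proof}

Fix such $a$ and $b$. Also fix a knot $J$ with Arf invariant zero and $|\rho_0(J)|>C_{M_R}$, for instance a sum of a large even number of equal trefoils. None of these choices depends on $n$.

Let $\Sigma_R\subset S^3$ be the fiber surface of $R$. Represent push-offs of $a$ and $b$ by a wedge of two circles in $S^3\setminus\Sigma_R$. By changing crossings of this graph with itself, we turn it into the standard planar wedge in $S^3$. These changes can be made away from $\Sigma_R$, because $\Sigma_R$ is a thin neighbourhood of a graph. A neighbourhood $\mathcal N$ of the resulting wedge is disjoint from $\Sigma_R$. It is the exterior of the trivial $2$-string link in a ball $D^2\times[0,1]\subset S^3$, with $x$ and $y$ corresponding to $a$ and $b$. We may assume that $R$ meets this ball in parallel copies of the two strings.

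For a $2$-string link $S$, let $R(S)$ be the knot obtained by replacing these strands with the zero-framed parallel copies of $S$. Equivalently, $\mathcal N$ is replaced by the exterior of $S$; see \cite{CFT}. The number of strands and the part of $R$ outside the ball are fixed. Hence there is a constant $C'$ such that, if $S$ has a diagram with $s$ crossings, then $R(S)$ has one with at most $C'(s+1)$ crossings. This count includes the twists needed to correct the framings.

Let $n\ge2$. Define $S_n$ by tying $J$ in the two strands of $D_{n-1}$ that pass through $\alpha_{n-1}$, and set
\[ K_n=R(S_n). \]
The string link $S_n$ has $O(n)$ crossings, and therefore so does $K_n$.

An isotopy from $D_{n-1}$ to the straight string link carries $\alpha_{n-1}$ to a curve $\eta_n\subset\mathcal N$. This curve is unknotted in $S^3$, and we have
\[ K_n=R(\eta_n;J),\qquad [\eta_n]=p_{n-1}(a,b). \]
Since $\eta_n$ misses $\Sigma_R$, the genus of $K_n$ is at most $4$. Since $a$ and $b$ lie in the commutator subgroup of $\pi_1(S^3\setminus R)$, the curve $\eta_n$ lies in its $n$th derived subgroup. By (c), the knot $K_n$ is $(n)$-solvable.

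\subsection{Proof of Theorem \ref{thm:knot}}
It remains to show that $K_n$ is not $(n.5)$-solvable. This rests on the following lemma, which we prove in Section \ref{sec:survive}.

\begin{lemma}\label{lem:survive}
Let $W$ be any $(n)$-solution for $M_R$. Then the image of $p_{n-1}(a,b)$ in $\pi_1(W)$ does not lie in $\pi_1(W)_r^{(n+1)}$.
\end{lemma}

We now argue as in \cite{CT}. Suppose that $W'$ is an $(n.5)$-solution for $M_{K_n}$. Let $V$ be a $(0)$-solution for $M_J$ with $\pi_1(V)=\Z$, and let $E$ be as in (e). Glue $W'$ and $-V$ to $E$ to obtain a $4$-manifold $W$ with boundary $M_R$.

By (e) and the Mayer--Vietoris sequence, $H_1(M_R)\to H_1(W)$ is an isomorphism and $H_2(W)=H_2(W')\oplus H_2(V)$. The group $\pi_1(V)$ is generated by the meridian of $J$, which is homotopic to $\eta_n$. So it maps into $\pi_1(W)^{(n)}$. The surfaces of $W'$ and of $V$ together thus show that $W$ is an $(n)$-solution for $M_R$.

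Let $\phi:\pi_1(W)\to\Gamma_n$ be the quotient map. By (a), applied to $W'$, we have $\rho(M_{K_n},\phi)=0$. By Lemma \ref{lem:survive}, $\phi(\eta_n)\ne1$. As $\Gamma_n$ is torsion-free and $\pi_1(M_J)\to\Gamma_n$ factors through $\pi_1(V)$, this last map has infinite cyclic image. So (e) gives
\[ |\rho(M_R,\phi)|=|\rho(M_J,\phi)|=|\rho_0(J)|>C_{M_R}, \]
which contradicts (d). \qed

\subsection{Proof of Lemma \ref{lem:survive}}\label{sec:survive}
Let $\pi=\pi_1(W)$. In this section, $w_k$, $p_k$ and $q_k$ denote the words (\ref{eq:words}) evaluated at $(a,b)$. They lie in $\pi_1(\Sigma)^{(k)}$, so they map into $\pi^{(k+1)}$ and are trivial in $G_k$.

We have $H_1(W;\Z\Gamma_k)=H_1(\pi_r^{(k+1)};\Z)$, and the elements of $\pi_r^{(k+2)}$ are torsion in this group. Hence:
\begin{equation}\label{eq:dies}
\text{a loop in $\Sigma$ that is trivial in $G_{k+1}$ vanishes in $H_1(W;\cR_k)$.}
\end{equation}

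\begin{claim}\label{claim:base}
The map $H\to G_1$ is injective.
\end{claim}
\begin{proof}
Let $P$ be the kernel of $H\otimes\Q\to H_1(W;\Q[t^{\pm1}])$. It is invariant under the monodromy, so it is either $0$ or $H\otimes\Q$. By Lemma \ref{lem:isotropic} with $k=0$, the intersection form of $\Sigma_T$ vanishes on $P$. Hence $P=0$, and the claim follows from (\ref{eq:dies}).
\end{proof}

In particular, the elements $1$, $a$ and $b$ are distinct in $G_k$ for all $k\ge1$. Moreover, $\la_1(w_1,w_1)$ is the image of $\la_H([a,b],[a,b])$ under the injection $\Z H\to\Z G_1$, so it is non-zero.

\begin{claim}\label{claim:step}
Let $1\le k\le n-1$, and suppose that $\la_k(w_k,w_k)\ne0$. Then $p_k\ne1$ in $G_{k+1}$, and $\la_{k+1}(w_{k+1},w_{k+1})\ne0$.
\end{claim}

By induction, Claim \ref{claim:step} shows that $p_{n-1}\ne1$ in $G_n$. This is the statement of Lemma \ref{lem:survive}.

\begin{proof}[Proof of Claim \ref{claim:step}]
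Write $w,p,q$ for $w_k,p_k,q_k$. Since $w$ is trivial in $G_k$, formula (\ref{eq:fox}) gives
\begin{equation}\label{eq:dp}
 \partial p=(a-1)\,\partial w,\qquad \partial q=(b-1)\,\partial w\qquad\text{over }\Z G_k.
\end{equation}
Thus $\la_k(p,p)=(a-1)\la_k(w,w)(a^{-1}-1)$. This is non-zero, because $\Z G_k$ is a domain. By Lemma \ref{lem:isotropic}, the class of $p$ in $H_1(W;\cR_k)$ is non-zero. By (\ref{eq:dies}), $p\ne1$ in $G_{k+1}$.

Let $A$ be the kernel of $G_{k+1}\to G_k$. It is a torsion-free abelian group, and it contains $p$ and $q$. Let $\mathcal I$ be the kernel of $\Q G_{k+1}\to\Q G_k$. This ideal is generated by the augmentation ideal of $\Q A$, and it is preserved by the bar involution. The ring $\Q G_{k+1}$ is free over $\Q A$ on coset representatives. So the graded ring
\[ \operatorname{gr}=\bigoplus_{j\ge0}\mathcal I^j/\mathcal I^{j+1} \]
is the skew group ring of $G_k$ over the symmetric algebra of $A\otimes\Q$. The symmetric algebra is a domain and $G_k$ is right-orderable, so $\operatorname{gr}$ is a domain. In degree one, $\mathcal I/\mathcal I^2=A\otimes\Q G_k$, where $(z-1)g$ corresponds to $z\otimes g$.

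Now work with chains over $\Q G_{k+1}$. Since $p$ and $q$ commute in $G_{k+1}$, formula (\ref{eq:fox}) gives $\partial w_{k+1}=(1-q)\,\partial p+(p-1)\,\partial q$. The identities (\ref{eq:dp}) hold modulo $\mathcal I$. Hence
\begin{equation}\label{eq:dw}
 \partial w_{k+1}\equiv\kappa\,\partial w \pmod{\mathcal I^2},\qquad \kappa=(p-1)(b-1)-(q-1)(a-1)\in\mathcal I.
\end{equation}
In additive notation, the class of $\kappa$ in $A\otimes\Q G_k$ is $p\otimes b-q\otimes a+(q-p)\otimes1$. It is non-zero, since $p\ne0$ in $A$ and $b$ differs from $a$ and from $1$ in $G_k$. The class of $\ov\kappa$ is then non-zero as well.

The equivariant intersection forms of $\Sigma$ are all induced by a single sesquilinear pairing $\Omega$ on $C_1(\Sigma;\Z\pi_1(\Sigma))$. Indeed, one composes an equivariant chain equivalence to the dual cell structure with the intersection pairing between cells and dual cells. By (\ref{eq:dw}),
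\[ \la_{k+1}(w_{k+1},w_{k+1})\equiv\kappa\;\Omega(\partial w,\partial w)\;\ov\kappa\pmod{\mathcal I^3}. \]
The middle factor reduces modulo $\mathcal I$ to $\la_k(w,w)\neq0$. So the right-hand side is a product of three non-zero elements of the domain $\operatorname{gr}$, of degrees $1$, $0$ and $1$. It is therefore non-zero in $\mathcal I^2/\mathcal I^3$.
\end{proof}

\section{Examples}

Number the components $X$, $Y$, $Z$ of $L_n$ by $1$, $2$, $3$. The proof of Theorem \ref{thm:link} shows that, for a sequence $I$ of $2d_n$ indices from $\{1,2\}$, the invariant $\ov\mu(I3)$ is a coefficient of the leading term of $w_{n+1}$, up to a global sign. For $n=1$, the leading terms of $p_1$ and $q_1$ are
\[ X_1^2X_2-2X_1X_2X_1+X_2X_1^2\qquad\text{and}\qquad 2X_2X_1X_2-X_2^2X_1-X_1X_2^2. \]
The coefficient of $X_1^2X_2X_1X_2^2$ in their commutator is $-1$. Hence $\ell(L_1)=7$ and $\ov\mu_{L_1}(1121223)=\pm1$.

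The first non-vanishing invariants can also be very large. Start the recursion (\ref{eq:words}) with $p_0=x^2$ in place of $x$. This only changes the first step of $B_n$, where $w_1$ becomes a word of length $6$. The leading term of $w_1$ is doubled, and the resulting factor is squared at each later step. So the leading term of $w_{n+1}$ is multiplied by $2^{2^n}$. We obtain Brunnian links with $O(n)$ crossings and with $\ell=2^{n+2}-1$, having a first non-vanishing Milnor invariant of absolute value at least $2^{2^n}$.

Finally, each component of the Whitehead link is null-homotopic in the complement of the other, although $\ell=4$. So Theorem \ref{thm:upper} does not apply to every link with a non-vanishing Milnor invariant. We do not know whether $\ell(L)\le2^{O(c)}$ holds for all such links.

\end{document}
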